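\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{float}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\floatstyle{boxed}
\newfloat{algorithm}{htb}{loa}[section]
\floatname{algorithm}{Algorithm}

\newcommand{\MPC}{\ensuremath{\mathsf{MPC}}}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb{E}}

\title{Parallel Batch-Dynamic Connectivity: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dhulipala, Durfee, Kulkarni, Peng, Sawlani and Sun gave an algorithm for graph
connectivity under batches of edge insertions and deletions in the massively
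parallel model with strongly sublinear memory per machine. It takes a constant
number of rounds per batch, and its communication is almost linear in the size
of the batch. Its analysis uses expander decompositions, Cheeger's inequality,
spectral sparsification, and an extractor that turns correlated sketches into
independent samples.

We give an elementary and self-contained proof of their theorem, with the same
bounds. All four tools are replaced by one short doubling argument, which
tolerates any correlation among the samples of a sketch. We also deal with a
dependence that the original analysis does not address: the maintained forest is
built from the same sketches that are later used to repair it.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the Massively Parallel Computation (\MPC{}) model~\cite{KSV10}, a graph is
spread over many machines that exchange messages in synchronous rounds. When
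each machine has memory $n^\epsilon$, no constant-round algorithm is known for
connectivity, and even telling one cycle from two is conjectured to take
$\Omega(\log n)$ rounds. Large graphs usually change a little at a time,
however, and keeping a solution up to date can be much cheaper than computing it.

Italiano et al.~\cite{ILMP19} showed how to maintain connectivity under single
updates in a constant number of rounds. Dhulipala et al.~\cite{DDK20} extended
this to batches that nearly fill a machine, with communication almost linear in
the batch size. Later work improved other parameters and gave up this
communication bound. Nowicki and Onak~\cite{NO21} maintain a minimum spanning
forest under larger batches, allowing $\Theta(m)$ communication per round.
Czumaj, Mishra and Mukherjee~\cite{CMM24} reduce the total space to $\Otil(n)$,
allowing $\Otil(n)$ communication. To our knowledge, the argument
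of~\cite{DDK20} is the only one that has been given for their bounds.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{DDK20}.

\begin{restatable}{theorem}{Main}\label{thm:main}
Consider the \MPC{} model with memory $s=\Otil(n^\epsilon)$ per machine. Let
$\alpha,\delta>0$ be constants, and let $k$ be an integer with
$k\cdot n^{\alpha+\delta}\cdot\mathrm{polylog}(n)\le s$. An undirected graph
with $n$ vertices and at most $m$ edges can be maintained in total space
$\Otil(m)$ so that, with high probability:
\begin{enumerate}
\item each batch of $q\le k$ edge insertions and deletions is processed in
$O(1/(\delta\alpha))$ rounds;
\item each batch of $q\le k$ connectivity queries is answered correctly in
$O(1/\alpha)$ rounds.
\end{enumerate}
A batch of either kind uses $\Otil(qn^{\alpha+\delta})$ total communication.
\end{restatable}

The bounds hold for every batch, without amortization. The only outside facts
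we use are Markov's inequality, the Chernoff bound, and the existence of hash
functions with limited independence.

\subsection{Batch-Dynamic \MPC{} Model}

Each machine holds $s$ words of $O(\log n)$ bits, where $0<\epsilon<1$ is a
constant. In a round, each machine runs a polynomial-time local computation and
then sends and receives at most $s$ words. The communication of a batch is the
total number of words sent while it is processed.

The graph $G=(V,E)$ is simple, is initially empty, and has at most $m$ edges at
any time. Any other initial graph can be loaded by insertions. Each batch is
nonempty and is delivered to one machine. As usual for algorithms based on
sketches, the sequence of batches has polynomial length and does not depend on
the random bits of the algorithm. \emph{With high probability} (w.h.p.) means
with probability $1-n^{-c}$ for any desired constant $c$, so we may take union
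bounds over the whole sequence. The notation $\Otil$ hides polylogarithmic
factors and factors depending on $\alpha,\delta,c$. The constants in the round
bounds are absolute, and $n$ is sufficiently large.

\subsection{Our Techniques}

We keep the outline of~\cite{DDK20}. A spanning forest is stored as Euler
tours~\cite{HK99} in skip lists~\cite{Pug90,TDB19} of polynomial fan-out.
Edges leaving a tree are found with the XOR sketches of Ahn, Guha and
McGregor~\cite{AGM12} and Kapron, King and Mountjoy~\cite{KKM13}, in the
pairwise independent form used by Gibb et al.~\cite{GKKT15}. Polynomially many
sketches are read at once, so that a constant number of contraction phases
suffice.

\paragraph{Fast Contraction by Doubling.}
The heart of the matter is to show that one phase shrinks the number of edges
between trees by a polynomial factor. Dhulipala et al.\ prove this for
independent samples, by decomposing the contracted graph into expanders and
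showing that the samples contain a spectral sparsifier of each. Since one sketch
gives correlated samples at different trees, they then extract independent
samples using random bipartitions.

We expose the sketches one at a time and use the potential familiar from union
by size. A cluster of trees with volume $z$, having $y$ edges to clusters of at
least that volume, finds one of these edges with probability $\Omega(y/z)$. Its
volume then doubles. A volume can double only $O(\log n)$ times, and linearity
of expectation finishes the proof. Correlations between trees play no role.

For independent samples, bounds of this kind go back to the sampling lemma of
Karger, Klein and Tarjan~\cite{KKT95}. The closest results are on $k$-out
sampling of simple graphs. Holm et al.~\cite{HKT19} obtain a sharp bound by an
amortized analysis that also grows the smaller components first. Chen and
Chen~\cite{CC26} extend it to all $k\ge2$, and their switching lemma gives a
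short proof of an $O(m/k)$ bound. In both works the vertices choose their edges
independently, which is what sketches fail to do.

\paragraph{Keeping the Forest Independent of the Sketches.}
A sketch is only guaranteed to work on a tree that was chosen independently of
it, whereas a maintained forest contains edges that were read from the sketches.
Kapron et al.~\cite{KKM13} avoid this circularity with $\Theta(\log n)$ nested
forests that are repaired one after another, which would take too many rounds
here. The proof of \cite[Lemma~6.3]{DDK20} treats the trees as fixed. We do not
know how to justify that step, so we add one ingredient that has no counterpart
there.

We keep a constant number of sketch families $R_0,\dots,R_L$. Before using
$R_j$, we cut every forest edge that was found with $R_0,\dots,R_j$. What
remains is independent of $R_j$. Higher families are used geometrically less
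often, and their larger repairs are spread over many batches. We run
$O(\log n)$ randomly shifted copies, so that one of them is always up to date.
Rebuilding forests at geometric time scales is an established idea, used for
instance by Meierhans and Probst Gutenberg~\cite{MP25}. The use of many copies,
one of which has no backlog, follows Bernstein, Forster and
Henzinger~\cite{BFH19}.

\subsection{Organization}

Section~\ref{sec:overview} fixes the parameters and states the two building
blocks. Section~\ref{sec:trees} constructs the tree data structure, and
Section~\ref{sec:contraction} proves the contraction lemma.
Section~\ref{sec:algorithms} gives the algorithms and proves
Theorem~\ref{thm:main}.

\section{1-Edge-Connectivity}\label{sec:overview}

Throughout the paper we set
\[
\gamma=\alpha+\delta,\qquad L=\lceil 6/\gamma\rceil,\qquad b=\lceil n^{1/L}\rceil .
\]
The hypothesis of Theorem~\ref{thm:main} gives $\gamma<1$ and $k\le n$. Hence
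$L=O(1/\alpha)$ and $L^2=O(1/(\delta\alpha))$. Also $n\le b^L=O(n)$, and any
quantity that is $\Otil(b^5)$ is at most $n^\gamma$. We assume $n\le 2m$ until
Remark~\ref{rem:sparse}.

All forests have vertex set $V$. For a tree $T$ of a forest $F\subseteq G$, let
$\partial T$ be the set of edges of $G$ with exactly one endpoint in $T$. The
forest is \emph{maximal} if every $\partial T$ is empty, that is, if its trees
span the components of $G$.

\paragraph{Memory.}
One machine, the \emph{coordinator}, receives the batches and does all the
computation. The others store a dictionary of one-word cells with
$O(\log n)$-bit addresses. Addresses are assigned to machines by a
$\kappa$-wise independent hash function with $\kappa=\Theta(\log n)$. If $S$
cells are stored on $p$ machines, the expected number of ordered $\kappa$-tuples
of distinct cells on a given machine is at most $(S/p)^\kappa$. By Markov's
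inequality, w.h.p.\ every machine holds at most $2S/p+\kappa$ cells. Thus
$\Otil(m)$ cells fit in total space $\Otil(m)$, and in $O(1)$ rounds the
coordinator can read or write any collection of records that fits in its memory.

\paragraph{Batch-Dynamic Trees.}
We store the graph and the forest together in the following data structure,
which is constructed in Section~\ref{sec:trees}.

\begin{theorem}\label{thm:trees}
Suppose that each possible edge $e$ has a key $\xx_e$, a bit vector of
$\Otil(b)$ words that the coordinator can compute from $e$. A graph $G$ and a
forest $F\subseteq G$ can be stored in space $\Otil(m)$ under the following
operations, each of which processes a list of items in order.
\begin{itemize}
\item \textsc{Update}: insert or delete each listed edge of $G$. Deleted edges
leave $F$, and inserted edges do not enter it.
\item \textsc{Cut}: remove from $F$ each listed edge that is in $F$.
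\item \textsc{Link}: add to $F$ each listed edge of $G$ that joins two different
trees when its turn comes, and report the added edges.
\item \textsc{Find}: for each listed vertex, return the least vertex of its tree
$T$ and the sum $\bigoplus_{e\in\partial T}\xx_e$.
\end{itemize}
For operations chosen independently of the structure's own random bits, a list
of $q$ items takes $O(L)$ rounds and w.h.p.\ $\Otil(qb^2)$ communication,
provided that this amount fits on the coordinator. Whether $e\in E$ can be
tested by reading one cell.
\end{theorem}

The outputs of these operations do not depend on the structure's random bits.
They are also unaffected if a list is split over several consecutive calls.

\paragraph{Sketches.}
Let $\lambda=2\lceil\log_2 n\rceil$. We identify an edge $uv$, where $u<v$, with
the nonzero $\lambda$-bit string obtained by concatenating $u$ and $v$. A
\emph{hash function} is from now on a uniformly random map $h(e)=ae+a'$ over the
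field with $2^\lambda$ elements. Its values are uniform and pairwise
independent.

\begin{definition}[Sketch~\cite{AGM12,KKM13,GKKT15}]
For $0\le\ell\le\lambda$, we say that $h$ \emph{samples $e$ at rate $2^{-\ell}$}
if the first $\ell$ bits of $h(e)$ are zero. The \emph{sketch} of a tree $T$
under $h$ has one entry for each $\ell$, namely the XOR of the edges of
$\partial T$ sampled at rate $2^{-\ell}$. Every edge of $G$ that equals one of
these entries is \emph{revealed} by $h$ at $T$.
\end{definition}

Each instance of Theorem~\ref{thm:trees} will use $\Otil(b)$ hash functions,
which the coordinator stores. The key $\xx_e$ has an entry for each pair
$(h,\ell)$, equal to $e$ if $h$ samples $e$ at rate $2^{-\ell}$ and to zero
otherwise. So \textsc{Find} returns all the sketches of a tree.

\paragraph{Fast Contraction Lemma.}
Our main lemma speaks about sketches directly. It takes the place of both the
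contraction lemma and the sample extractor of~\cite{DDK20}, and is proved in
Section~\ref{sec:contraction}.

\begin{restatable}{lemma}{Contraction}\label{lem:contraction}
Fix a graph $G$ and a forest $F\subseteq G$ such that $M\ge1$ edges of $G$ join
different trees. Draw independent hash functions $h_1,\dots,h_r$, and add to $F$
every edge that some $h_i$ reveals at some tree of $F$. The expected number of
edges of $G$ joining different components of the resulting graph is at most
$16M\log_2(2M)/r$.
\end{restatable}

\section{Batch-Dynamic Trees in \MPC{}}\label{sec:trees}

In this section we prove Theorem~\ref{thm:trees}. The structure is the skip list
of~\cite{TDB19,DDK20}. We handle all modifications by one rule: read the
affected part, rebuild it on the coordinator, and write it back.

\paragraph{Euler Tours.}
Each vertex $u$ owns an \emph{element} $(u,u)$, and an element $(u,v)$ for every
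edge $uv$ of $G$, whether or not it is in $F$. Arrange the elements of each
vertex in a directed cycle of pointers. Then, for each $uv\in F$, exchange the
successors of $(u,v)$ and $(v,u)$. An exchange between two different cycles
merges them, so we obtain one cycle for each tree, called its \emph{tour}.

The exchanges commute, so linking or cutting $uv$ is a single exchange. To
insert $uv$ into $G$, we splice in $(u,v)$ after $(u,u)$ and $(v,u)$ after
$(v,v)$. To delete it, we cut it if necessary and splice out these two elements.
Give $(u,v)$ the key $\xx_{uv}$, and give $(u,u)$ the key zero. Edges with both
ends in $T$ cancel, so the keys on the tour of $T$ sum to
$\bigoplus_{e\in\partial T}\xx_e$.

\paragraph{Blocks.}
When an element is created, it gets an independent \emph{height} in
$\{0,\dots,2L-1\}$, which is at least $i$ with probability $b^{-i}$. For
$0\le i\le 2L$, the \emph{$i$-blocks} are the pieces into which the tours fall
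when all pointers into elements of height at least $i$ are removed. The
$0$-blocks are the elements, and the $2L$-blocks are the tours. The $i$-blocks
arise from the $(i-1)$-blocks, their \emph{children}, by restoring the pointers
into elements of height $i-1$.

\begin{lemma}\label{lem:fanout}
W.h.p.\ every block has $O(b\log n)$ children.
\end{lemma}

\begin{proof}
The tours do not depend on the heights. It suffices to bound the number of
elements of height $i-1$ in an $i$-block. Let $i<2L$, and condition on the set of
elements of height at least $i-1$. Each of them independently has height at
least $i$ with probability $1/b$. So w.h.p.\ this happens at least once among
any $O(b\log n)$ of them that are consecutive on a tour. For $i=2L$, there are
at most $n^2\le b^{2L}$ elements in all. In expectation at most $b$ of them have
height $2L-1$, and the Chernoff bound applies.
\end{proof}

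\paragraph{Records.}
An element stores its height, its two neighbors on the tour, and whether its
edge is in $F$. The record of an $i$-block is addressed by $i$ and the block's
lexicographically least element. It contains:
\begin{itemize}
\item the addresses of its parent and children;
\item unless the block is a whole cycle, its first element, the height of that
element, and the successor of its last element;
\item a \emph{digest}, which is the list of its elements if there are at most
$b$ of them, and the sum of their keys otherwise.
\end{itemize}
The digest of a block determines the sum of its keys, and can be computed from
the digests of its children. The record of a block with $z$ elements takes
$\Otil(\min\{b,z\})$ words. As the $i$-blocks partition the at most $n+2m$
elements, the total space is $\Otil(m)$. The records of a vertex are created
when it is first used.

\paragraph{Operations.}
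\textsc{Find} follows parent pointers from $(v,v)$ up to the $2L$-block, for all
listed $v$ in parallel. The address and digest of that block give the answer.
\textsc{Link} first calls \textsc{Find} on the endpoints, after which the
coordinator can decide locally which edges to add. It remains to carry out a
list of $q$ insertions, deletions, links and cuts.

An item for the edge $uv$ \emph{names} the elements $(u,u)$, $(v,v)$, $(u,v)$ and
$(v,u)$. An element is \emph{touched} if it is named, or is a neighbor of a named
element before the operation. A block is touched if it contains a touched
element. The coordinator reads the $O(q)$ touched elements and performs the
exchanges and splices in order. It can do this locally, because every pointer
that is removed or created joins two touched elements. It also reads all the old
touched blocks, by following parent pointers, and all their children.

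Whether a set is an $i$-block depends only on the pointers at its elements and
on the heights of these elements and their neighbors. None of this changes at an
untouched element, so the untouched blocks are the same before and after the
operation. The touched $i$-blocks therefore cover the same elements before and
after, apart from those created or removed. Consequently, the children of the
new touched $i$-blocks are exactly the new touched $(i-1)$-blocks together with
the untouched children of the old touched $i$-blocks.

By induction on $i$, the coordinator knows all of these children. It groups them
by restoring the pointers into elements of height $i-1$, and computes the
records of the new touched $i$-blocks. Finally it erases the old touched
records, and writes the new records and parent pointers.

This takes $O(L)$ rounds. There are $O(qL)$ touched blocks, each with $\Otil(b)$
children by Lemma~\ref{lem:fanout}, and each record has $\Otil(b)$ words. The
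communication is thus $\Otil(qb^2)$, which proves Theorem~\ref{thm:trees}.

\section{Fast Contraction}\label{sec:contraction}

We need one standard property of a sketch, which concerns a single tree.

\begin{lemma}\label{lem:sample}
Fix a tree $T$ with $d=|\partial T|\ge1$ and a set $Y\subseteq\partial T$. A hash
function reveals some edge of $Y$ at $T$ with probability at least $|Y|/(8d)$.
\end{lemma}

\begin{proof}
Since $4d\le n^2\le2^\lambda$, one of the rates $\rho$ satisfies
$1/(4d)<\rho\le1/(2d)$. By pairwise independence, a given $e\in Y$ is the only
edge of $\partial T$ sampled at rate $\rho$ with probability at least
$\rho-(d-1)\rho^2\ge\rho/2\ge1/(8d)$. In that case $e$ is revealed. These events
are disjoint for different $e$.
\end{proof}

\Contraction*

\begin{proof}
Ignore the trees with $\partial T=\emptyset$. The \emph{clusters} after step $i$
are the components formed by $F$ and the edges that $h_1,\dots,h_i$ reveal at
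the trees of $F$. Let $M_i$ be the number of edges of $G$ between different
clusters. Define
\[
\vol(K)=\sum_{T\subseteq K}|\partial T|
\qquad\text{and}\qquad
\Phi_i=\sum_{T}|\partial T|\cdot\log_2\vol\bigl(K_i(T)\bigr),
\]
where $T$ ranges over trees of $F$ and $K_i(T)$ is the cluster containing $T$
after step $i$. The total volume is $2M$, so $0\le\Phi_i\le2M\log_2(2M)$. No
term of $\Phi_i$ decreases as $i$ grows.

Condition on $h_1,\dots,h_i$. Assign each of the $M_i$ edges between clusters to
its endpoint in the cluster of smaller volume, breaking ties arbitrarily. Let
$y(K)$ be the number of edges assigned to vertices of a cluster $K$. By
averaging, $K$ contains a tree $T$ such that at least a $y(K)/\vol(K)$ fraction
of $\partial T$ is assigned to vertices of $T$. By Lemma~\ref{lem:sample},
$h_{i+1}$ reveals one of these edges with probability at least
$y(K)/(8\vol(K))$. If it does, $K$ merges with a cluster of at least its own
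volume, and the terms of the trees in $K$ grow by at least $\vol(K)$ in total.
Their expected growth is therefore at least $y(K)/8$.

Summing over the clusters and removing the conditioning gives
$\E[\Phi_{i+1}-\Phi_i]\ge\E[M_i]/8\ge\E[M_r]/8$. Summing over $0\le i<r$ gives
$r\cdot\E[M_r]/8\le2M\log_2(2M)$.
\end{proof}

\section{Connectivity Algorithms and Correctness}\label{sec:algorithms}

Section~\ref{sec:reconnect} shows how to make a forest maximal with sketches
that are independent of it. Section~\ref{sec:updates} arranges for this
independence, and Section~\ref{sec:queries} answers queries and completes the
proof.

\subsection{Algorithm for Finding Replacement Edges}\label{sec:reconnect}

A \emph{family} $R=(R^1,\dots,R^{2L})$ consists of $2L$ lists, each of
$\Theta(b\log^2n)$ hash functions, all independent.
Algorithm~\ref{alg:reconnect} uses one list per phase.

\begin{algorithm}[H]
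$\textsc{Reconnect}(X,R)$

\textbf{Input}: a list $X$ of vertices and a family $R$.

For $i=1,\dots,2L$:
\begin{enumerate}
\item Start with an empty list $C$. For each $v\in X$ in order, call
\textsc{Find} and go through the sketches of the tree of $v$ under the functions
of $R^i$. Append to $C$ each entry that is an edge of $G$ and is not yet in $C$.
\item Call $\textsc{Link}(C)$.
\end{enumerate}
\caption{Extending the stored forest to a maximal one.}\label{alg:reconnect}
\end{algorithm}

\begin{lemma}\label{lem:reconnect}
Fix $G$, $F$ and $X$ such that every tree $T$ of $F$ with
$\partial T\ne\emptyset$ contains a vertex of $X$. Then w.h.p.\ over $R$, the
forest is maximal after $\textsc{Reconnect}(X,R)$.
\end{lemma}

\begin{proof}
The hypothesis on $X$ is preserved when trees merge, so phase $i$ collects every
edge that $R^i$ reveals at any tree. The forest at the start of this phase is
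independent of $R^i$. Suppose that $M\ge1$ edges join its different trees. Split
$R^i$ into $\Theta(\log n)$ groups of $\lceil64b\log_2n\rceil$ functions. By
Lemma~\ref{lem:contraction}, the bound $2M\le n^2$ and Markov's inequality, each
group alone leaves at most $M/b$ such edges with probability at least $1/2$. The
groups are independent and further edges only help, so w.h.p.\ the phase leaves
at most $M/b$. After $2L$ phases, fewer than $n^2/b^{2L}\le1$ remain.
\end{proof}

\subsection{Algorithm for Batch Edge Updates}\label{sec:updates}

Number the individual updates $1,2,\dots$, and let $G_t$ be the graph after $t$
of them. We run $\Theta(\log n)$ independent copies of the following algorithm in
parallel. A copy keeps:
\begin{enumerate}
\item independent families $R_0,\dots,R_L$, and an instance of
Theorem~\ref{thm:trees} whose keys are built from all of them;
\item lists $A_0,\dots,A_L$, where $A_j$ records edges that were linked using
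$R_j$;
\item a log of the last $4b^L$ updates;
\item a uniformly random shift $\theta\in\{0,\dots,b^L-1\}$. A \emph{$j$-tick} is
an integer congruent to $\theta$ modulo $b^j$.
\end{enumerate}

An arriving batch is written to the log. The stored graph and forest are changed
only by \emph{jobs}, which run one at a time (Algorithm~\ref{alg:job}). A job has
a \emph{time} $t$, and its task is to bring the copy to $G_t$. If the previous
job had time $t'$, the \emph{level} of the job is the largest $j\le L$ such that
$(t',t]$ contains a $j$-tick. The initial state counts as a finished job with
time $0$ and level $L$. The \emph{parent} of a job of level $j<L$ is the latest
earlier job of level greater than $j$, and $t_P$ denotes its time.

\begin{algorithm}[H]
$\textsc{Job}(t,j)$
\begin{enumerate}
\item\label{step:cut} Call \textsc{Cut} on $A_0,\dots,A_j$, and empty these lists.
\item\label{step:update} Call \textsc{Update} on the updates in $(t',t]$.
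\item If $j=L$, let $X$ list all of $V$. Otherwise, let $X$ list the endpoints of
the updates in $(t_P,t]$, in order of arrival.
\item Run $\textsc{Reconnect}(X,R_j)$, appending every linked edge to $A_j$.
\end{enumerate}
\caption{A job with time $t$ and level $j$.}\label{alg:job}
\end{algorithm}

A job is a sequence of $O(L)$ scans over lists. Lemma~\ref{lem:cost} will show
that at level $j$ these lists have total length at most $Wb^{j+2}$, for a fixed
$W=\mathrm{polylog}(n)$. To \emph{advance} a job during a batch of $q$ updates is
to process its next $qWb^3$ list items, or all that remain. A job of level $j$
is declared \emph{finished} as soon as the batches in which it was advanced
contain at least $b^{j-1}$ updates in total, and no sooner. By then all its
items have been processed.

\begin{algorithm}[H]
$\textsc{Batch}$

\textbf{Input}: a batch of updates, the last of which has number $t$.
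\begin{enumerate}
\item Write the updates to the log.
\item If a job is unfinished, advance it.
\item If no job is unfinished now, start a job with time $t$ and advance it.
\end{enumerate}
\caption{Processing a batch of insertions and deletions in one copy.}\label{alg:batch}
\end{algorithm}

By these rules, the times and levels of all jobs are determined by $\theta$ and
the batch sizes alone.

\begin{lemma}\label{lem:cost}
The lists scanned by a job of level $j$ have total length $\Otil(b^{j+2})$.
W.h.p., a copy uses space $\Otil(m)$ and processes each batch of $q$ updates in
$O(L^2)$ rounds with $\Otil(qb^5)$ communication.
\end{lemma}

\begin{proof}
If $j<L$, all jobs after the parent, up to the present one, have level at most
$j$. So $(t_P,t]$ contains no $(j+1)$-tick, and $t-t'\le t-t_P<b^{j+1}$. If
$j=L$, then $|X|=n\le b^L$. Moreover $t-t'\le b^{L-1}+k\le2b^L$, because every
batch in $(t',t]$ except the last ended with the previous job unfinished. In
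both cases $X$ and the list in Step~\ref{step:update} have length
$O(b^{j+1})$. Each list $C$ then has length $\Otil(b|X|)=\Otil(b^{j+2})$. Each
$A_i$ with $i\le j$ was filled from such lists by a single job of level $i$, so
it obeys the same bound.

A job with time $t$ reads no update before number $t-2b^L$, and it finishes by
update $t+b^{L-1}+k$. So the log is long enough. The log and the lists $A_i$
take $O(n)$ space each, and $X$ need not be stored. The list $C$ takes $O(m)$
space, as it has no repetitions. To detect repetitions, we mark an edge in the
dictionary when it enters $C$, and erase the mark when \textsc{Link} reaches it.

A batch advances at most two jobs. An advance processes one portion of each of
$O(L)$ scans. Each portion needs one operation of Theorem~\ref{thm:trees}, plus
$O(1)$ rounds to read items, test and mark edges, and append to lists. There are
$\Otil(qb^3)$ items in all, and each costs $\Otil(b^2)$ communication.
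\end{proof}

\begin{lemma}\label{lem:correct}
W.h.p., every job with time $t$ ends with a maximal forest of $G_t$.
\end{lemma}

\begin{proof}
Fix $\theta$, and with it the times, levels and lists $X$ of all jobs. Consider a
job of level $j$, and let $F^-$ be the forest after its Step~\ref{step:update}.
Every forest edge is on one of the lists $A_i$, so $F^-$ has no edges if $j=L$.
If $j<L$, we claim that
\begin{equation}\label{eq:base}
F^-=F_P\setminus D,
\end{equation}
where $F_P$ is the forest at the end of the parent job and $D$ is the set of
edges deleted in $(t_P,t]$. Indeed, the parent left $A_0,\dots,A_j$ empty, and
the jobs since then have used only these lists. So every link made since the
parent has been undone by the end of Step~\ref{step:cut}, which gives
$F^-\subseteq F_P\setminus D$. Conversely, an edge cannot be linked while it is
in the forest. An edge of $F_P\setminus D$ therefore never enters these lists and
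is never cut.

The output of \textsc{Reconnect} is determined by $G_t$, $F^-$, $X$ and $R_j$.
By~\eqref{eq:base} and induction over the jobs, the forest at the end of a job
of level $j$ is a function of $R_j,\dots,R_L$, and its $F^-$ is a function of
$R_{j+1},\dots,R_L$. In particular, $F^-$ is independent of $R_j$.

If $j=L$, then $X=V$ and Lemma~\ref{lem:reconnect} applies. If $j<L$, condition
on $R_{j+1},\dots,R_L$, and suppose that $F_P$ is maximal in $G_{t_P}$. A tree of
$F^-$ with no vertex in $X$ is incident to no edge updated in $(t_P,t]$. It is
therefore a tree of $F_P$, and no edge of $G_t$ leaves it. So
Lemma~\ref{lem:reconnect} applies again. Hence it is polynomially unlikely that a
given job is the first to fail, and a union bound over the jobs completes the
proof.
\end{proof}

\subsection{Algorithm for Batch Queries}\label{sec:queries}

A copy is \emph{idle} after a batch if it has no unfinished job. By
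Algorithm~\ref{alg:batch}, its last job then started in that same batch, so it
stores the current graph. To answer $q$ queries, the coordinator picks an idle
copy, calls \textsc{Find} on the $2q$ vertices, and compares their trees.

\begin{lemma}\label{lem:idle}
After any given batch, a copy is idle with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let the batch end with update $t$. For $1\le j\le L$, the interval
$(t-Lb^{j-1},t]$ contains a $j$-tick with probability $L/b$. So with probability
at least $1-L^2/b\ge1/2$, this happens for no $j$. Assume so, and suppose that
the copy is not idle. Let $t_0<t$ be the end of the last batch after which it
was idle, or $0$ if there is none. Let $N_j$ be the number of $j$-ticks in
$(t_0,t]$. These ticks are at distance at least $Lb^{j-1}$ from each other and
from $t$, so $N_jb^{j-1}\le(t-t_0)/L$.

Each batch in $(t_0,t]$ ends with an unfinished job. Charge the updates of the
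batch to that job. A job of level $j$ is charged fewer than $b^{j-1}$ updates,
and so none if $j=0$. Each charged job of level $j$ has its own $j$-tick in
$(t_0,t]$. Therefore
\[
t-t_0<\sum_{j=1}^{L}N_jb^{j-1}\le t-t_0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $\Theta(\log n)$ independent copies. By Lemma~\ref{lem:idle}, w.h.p.\
one of them is idle after every batch, and by Lemma~\ref{lem:correct} its forest
is maximal in the current graph. So all queries are answered correctly. By
Theorem~\ref{thm:trees}, a batch of $q$ queries takes $O(L)=O(1/\alpha)$ rounds
and $\Otil(qb^2)$ communication. By Lemma~\ref{lem:cost}, the space is
$\Otil(m)$, and a batch of $q$ updates takes $O(L^2)=O(1/(\delta\alpha))$ rounds
and $\Otil(qb^5)$ communication over all copies. This is at most
$qn^{\alpha+\delta}$, and in particular it fits on the coordinator.
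\end{proof}

\begin{remark}[Graphs with few edges]\label{rem:sparse}
The assumption $n\le2m$ loses no generality. If $m\le kn^\gamma$, the
coordinator can store the whole graph. If $kn^\gamma<m<n/2$, give a vertex a name
in $\{1,\dots,2m\}$ when it gains its first edge, and release the name when it
loses its last. With degree counters and a stack of released names, this takes
$O(1)$ rounds and $O(q)$ communication per batch, and it is deterministic. Run
the algorithm on the names, with $2m$ in place of $n$. A vertex without a name is
isolated. Since $kn^\gamma<2m<n$, all the bounds carry over.
\end{remark}

\end{document}
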